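\documentclass[twoside,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array,tabularx}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{algorithm,algpseudocode,float}
\usepackage{hyperref}
\setlist{noitemsep,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\UQBF}{\textsc{UnorderedQBF}}
\newcommand{\G}{\mathcal{G}}

\title{Unordered 3-CNF games are tractable\\ when Falsifier moves last}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \textit{unordered CNF game}, Satisfier and Falsifier take turns choosing a variable of a CNF formula and giving it a truth value. Rahman and Watson conjectured that the winner can be found in polynomial time for 3-CNF formulas. We prove this for all 3-CNF formulas when Falsifier moves last, which settles the only clause size whose complexity was unknown for that game. When Satisfier moves last, we prove it for formulas in which no two clauses have opposite signs on exactly two variables. Either result contains the tractability of Maker-Breaker games of rank 3. The proof decomposes the game along the islands of a linear connected component, and shows that polynomially many subgames decide each island. We also disprove the structural part of the conjecture, according to which a winning Falsifier can create one of three obstacles within a bounded number of rounds.
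\end{abstract}

\section*{Introduction}

A quantified Boolean formula is a game in which two players assign variables in a prescribed order. If they may also choose which variable to assign, we get the \textit{unordered CNF game}, which goes back to Schaefer \cite{Sch78}. On formulas without negations, this is the Maker-Breaker game. Deciding the winner takes logarithmic space for clauses of size 2 \cite{RW18}. It is PSPACE-complete, even without negations, for clauses of size 11 \cite{Sch78}, 6 \cite{RW21}, 5 \cite{Koe25} and 4 \cite{Gal25}.

For clauses of size 3, Rahman and Watson \cite{RW20} conjectured that the problem is tractable, and proposed a characterization of Falsifier's wins which would imply it. They proved both statements when every clause of size 3 has a variable that occurs nowhere else. For formulas without negations, Kutz \cite{Kut05} had solved the case where two clauses share at most one variable, and Galliot, Gravier and Sivignon \cite{GGS22} removed this restriction (see also \cite{Bah22}). Their algorithm calls the connectivity algorithm of \cite{GGS23}, where the linear connected components of a 3-uniform hypergraph are shown to be \textit{archipelagos}.

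Negations add a difficulty: a move of Satisfier can shorten clauses, so he can lose because he has to move. It then matters who moves last. Our main result is a polynomial-time algorithm for all 3-CNF formulas when Falsifier moves last. The same algorithm works when Satisfier moves last, provided no two clauses have opposite signs on exactly two variables. We do not settle the case where Satisfier moves last and such clauses are present. Our second result is that the conjectured characterization is false: Falsifier may win by zugzwang while being unable to create any of the proposed obstacles quickly.

The proof has three parts. First, the game splits into independent games on the islands of an archipelago. Second, in an island won by Satisfier, the relevant cycles can only be approached through one variable, and this lets him keep the game within a family of polynomially many positions. Third, the possible zugzwangs form a family closed under union, whose parities can be tested efficiently. The only earlier result on which the algorithm depends is the structure theorem of \cite{GGS23}. In particular, we obtain a new proof that Maker-Breaker games of rank 3 are tractable.

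Section~\ref{sec:game} defines the game and lists elementary wins for Falsifier. Section~\ref{sec:dec} proves the decomposition. Section~\ref{sec:main} studies a single island and proves the main result. Section~\ref{sec:cons} gives the resulting dichotomy and the counterexample. We close with what remains open.

\section{Unordered CNF games}\label{sec:game}

\subsection{Description of the problem}

\begin{definition}
A \textit{$j$-clause} is a set of $j$ literals on distinct variables, and a \textit{formula} is a finite set of clauses. We write $V(\cdot)$ for the set of variables of an object. \textit{Playing} a literal $x$ means making it true. This turns a formula $\phi$ into $\phi[x]$, where the clauses containing $x$ are deleted and $\bar x$ is removed from the others. We write $\phi[x,y]=\phi[x][y]$.

The game takes place on a finite \textit{board} $X\supseteq V(\phi)$. Falsifier (she) and Satisfier (he), in this order, alternately play a literal on an unassigned variable of $X$. Satisfier wins if $\phi$ is true when all variables are assigned.
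\end{definition}

Falsifier moves last exactly when $|X|$ is odd. A game started by Satisfier reduces to this setting by trying all his first moves.

\medskip
\noindent\begin{tabularx}{\textwidth}{|l@{ : }X|}
\hline
\multicolumn{2}{|l|}{$\UQBF_k$}\\ \hline
Input & a formula $\phi$ with clauses of size at most $k$, and a board $X$.\\
Output & YES if and only if Satisfier has a winning strategy.\\ \hline
\end{tabularx}
\medskip

Two clauses \textit{clash} if they have opposite signs on exactly two variables. Until Section~\ref{sec:cons}, clauses have size at most 3, and we work in one of two settings:
\begin{itemize}
\item the \textit{odd setting}: boards have odd size and formulas are arbitrary;
\item the \textit{even setting}: boards have even size and no two clauses clash.
\end{itemize}
The absence of clashes is preserved by deleting clauses and by playing literals. A set has the \textit{wrong parity} if its size is even in the odd setting, or odd in the even setting. A literal also stands for its variable, in expressions such as $x\in V(\phi)$.

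\subsection{Safe formulas}

In any position, adding two unused variables to the board does not change the winner, who answers one of them with the other. Hence, in each setting, the winner depends only on the formula.

\begin{definition}
A formula is \textit{safe} if Satisfier wins. A \textit{reply} to a literal $x$ in $\phi$ is a literal $y$ on another variable, possibly outside $V(\phi)$, such that $\phi[x,y]$ is safe.
\end{definition}

A safe formula has no clause of size at most 1, and its subformulas are safe. We will constantly use the following consequence: \textit{a reply to $x$ is on a variable of every unsafe subformula of $\phi[x]$}.

\begin{lemma}\label{lem:rec}
A formula $\phi$ with $V(\phi)\neq\varnothing$ is safe if and only if both of the following hold:
\begin{enumerate}[label=(\alph*)]
\item Every literal on $V(\phi)$ has a reply.
\item If $V(\phi)$ has the wrong parity, then $\phi[y]$ is safe for some literal $y$ on $V(\phi)$.
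\end{enumerate}
\end{lemma}

\begin{proof}
Take the board $V(\phi)$, with one unused variable added if the parity is wrong. Condition (b) says that Satisfier survives a first move on that variable. Condition (a) says that he survives the other first moves, since two unused variables may be added before he answers.
\end{proof}

\subsection{Chains, circuits and routes}

\begin{definition}
A \textit{chain} from $z_0$ to $z_L$ is a sequence of 3-clauses $(C_1,\ldots,C_L)$ with $V(C_i)=\{z_{i-1},z_i,p_i\}$, where all the $z_i$ and $p_i$ are distinct. It \textit{begins} with the literal of $z_0$ in $C_1$ and \textit{ends} with that of $z_L$ in $C_L$. A \textit{circuit} is defined in the same way, except that $z_L=z_0$ and $L\geq2$. It is a \textit{cycle} if $L\geq 3$. The $p_i$ are the \textit{tips}, and the variables lying in two of the clauses are the \textit{junctions}. A junction is \textit{straight} if it has the same sign in both clauses.
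\end{definition}

\begin{definition}
A \textit{token} is a 2-clause. A \textit{route} from a pair of variables $X_0$ is a sequence of 3-clauses $(C_1,\ldots,C_k)$, $k\geq0$, with $V(C_i)=X_i\cup\{v_i\}$, where $X_0,\ldots,X_k$ are pairwise disjoint pairs and $v_i\in X_{i-1}$.
\begin{itemize}
\item The route \textit{contains} or \textit{reaches} the variables of the $X_i$, and \textit{leaves from} the $v_i$.
\item Its \textit{step} $t_i$ is the token obtained from $C_i$ by removing $v_i$. A route from a token $t_0$ has $X_0=V(t_0)$, and $t_0$ counts as a step.
\item Its \textit{first contact} with a set $Z$ is the first nonempty set $X_i\cap Z$.
\item It \textit{splits} a pair $Z$ if its first contact with $Z$ is a single variable. We always stop a splitting route at that contact.
\end{itemize}
Two tokens are \textit{linked} if a route from one splits the variable set of the other.
\end{definition}

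If a safe formula $\phi$ contains a token $(a\vee b)$, then $\phi[\bar a,b]$ and $\phi[\bar b,a]$ are safe, because the replies are forced. Falsifier can thus give either value to either variable of a token and keep the move. By repeating this she can \textit{follow} any route from a token. Therefore \textit{each step $t_i$ forms a safe formula together with all the clauses that avoid $X_0\cup\dots\cup X_{i-1}$}. This allows us to apply the next two statements to steps as well as to tokens.

\subsection{Obstructions}

Item (O1) below is the \textit{manriki} of \cite{RW20}, and (O4) is a signed version of the \textit{tadpole} of \cite{GGS22}.

\begin{lemma}\label{lem:obs}
Let $t=(a\vee b)$ be a token of a safe formula.
\begin{enumerate}[label=\textup{(O\arabic*)},leftmargin=3em]
\item No route from $t$ splits the variable set of a token.
\item Every clause containing both variables of $t$ has the literals $a$ and $b$.
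\item Every chain from $a$ to $b$ begins with the literal $a$ and ends with the literal $b$.
\item No circuit has $a$ as a junction and avoids $b$.
\item There are no 3-clauses $(\bar a\vee\pi)$ and $(\bar b\vee\pi')$ where $\pi\neq\pi'$ are tokens on the same pair.
\end{enumerate}
\end{lemma}

\begin{proof}
(O1) Falsifier follows the route and then uses its last step to falsify a literal of the other token.

(O2) If the clause has exactly one of the literals $a,b$, then one of the two forcing moves reduces it to size at most 1. If it has neither, then it clashes with $t$, so we are in the odd setting. Play these two clauses on a board of three variables. Falsifier assigns the third variable without satisfying the clause, and every answer creates a 1-clause.

(O3) By (O2), we may assume that the chain $(C_1,\ldots,C_L)$ has $L\geq2$. If exactly one end has the wrong sign, then a forcing move turns $C_1$ and $C_L$ into linked tokens. Suppose that $\bar a\in C_1$ and $\bar b\in C_L$.

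If some junction is straight, then Falsifier falsifies it. This creates two tokens, linked to $t$ along the two parts of the chain. The reply must be $a$ or $b$, say $a$. It turns $C_1$ into a 1-clause, or into a token linked to a new token.

Otherwise, Falsifier falsifies the tip of $C_1$, leaving a token $(\bar a\vee z)$ linked to $t$. The reply must be $z$ or $b$. The former turns $C_2$ into a token linked to $t$. The latter turns $C_L$ into a token linked to $(\bar a\vee z)$.

(O4) Write the circuit as $(C_1,\ldots,C_L)$, starting and ending at $a$. If $a$ is straight, then a forcing move turns $C_1$ and $C_L$ into linked tokens. So suppose that $\bar a\in C_1$ and $a\in C_L$.

If another junction is straight, then Falsifier falsifies it. The two new tokens are linked to each other and to $t$, and $a$ is the only variable common to these three links. The reply $a$ fails as in (O3).

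Otherwise, Falsifier turns $C_1$ into a token $(\bar a\vee z)$ as before. The reply $z$ fails as before, and after the reply $b$ the chain $(C_2,\ldots,C_L)$ violates (O3) for this token.

(O5) If $\pi$ and $\pi'$ share a literal, then Falsifier falsifies it. This leaves linked tokens $(a\vee b)$, $(\bar a\vee d)$, $(\bar b\vee\bar d)$, on which every move creates a 1-clause. Otherwise the two clauses clash. Together with $t$, they form a formula on four variables, which is the wrong parity. Playing $\bar a$ or $\bar b$ creates a 1-clause, playing $a$ or $b$ violates (O2), and playing on $V(\pi)$ violates (O1). So Lemma~\ref{lem:rec}(b) fails.
\end{proof}

\begin{corollary}\label{cor:close}
Let a safe formula contain a token $t=(a\vee b)$ and a 3-clause $C$ with $V(C)\cap V(t)=\{a\}$. Let $\rho$ be a route from $t$ that splits $V(C)\setminus\{a\}$. Then $\rho$ does not leave from $a$, and $\rho$ followed by $C$ is a chain from $b$ to $a$. In particular, $C$ has the literal $a$.
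\end{corollary}

\begin{proof}
If $\rho$ left from $a$, it would form with $C$ a circuit violating (O4). The last assertion is (O3).
\end{proof}

\section{Decomposing the game into cells}\label{sec:dec}

\subsection{The archipelago of a formula}

Let $R(\phi)$ be the set of variables reached by routes from the tokens of $\phi$. The \textit{exterior} of $\phi$ is the set of its 3-clauses that avoid $R(\phi)$, and $\phi^\bullet$ is the set of its other clauses. Note that $\psi\subseteq\phi$ implies $\psi^\bullet\subseteq\phi^\bullet$.

Take a new vertex $x^*$, and form the 3-uniform hypergraph with an edge $V(C)$ for each 3-clause $C$ and an edge $V(t)\cup\{x^*\}$ for each token $t$. Its linear paths from $x^*$ correspond to the routes from tokens, and the \textit{extendable paths} of \cite{GGS23} correspond to splitting routes. The island of $x^*$ is $\{x^*\}$ exactly when no tokens are linked. In our language, Theorems 3.2 and 3.4 and Proposition 2.10 of that paper give the following.

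\begin{theorem}[\cite{GGS23}]\label{thm:arch}
In polynomial time, one can either find that $\phi$ has linked tokens, or partition $R(\phi)$ into \emph{islands} $I_1,\ldots,I_N$, each containing a pair called its \emph{entry}, so that the following hold.
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=3em]
\item The variable set of every token is an entry. Every other entry lies in a 3-clause whose third variable is in an earlier island.
\item Every 3-clause meeting $R(\phi)$ lies inside an island or contains an entry.
\item Inside each island, the routes from the entry reach every variable and split every pair other than the entry. Every pair in $R(\phi)$ that is not an entry is split by a route from a token.
\end{enumerate}
\end{theorem}

By induction along a route, (A2) implies:
\begin{enumerate}[label=(A4),leftmargin=3em]
\item Consider a route starting at an entry or at a pair disjoint from $R(\phi)$. Its first contact with any island that it meets is the entry of that island, so it splits no entry. Once in $R(\phi)$, it stays there.
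\end{enumerate}
We also record:
\begin{enumerate}[label=(A5),leftmargin=3em]
\item A chain of length at least 2 between the two variables of an entry lies inside the island of that entry.
\end{enumerate}
Indeed, removing the last or the first clause gives two routes from the entry, which cover the chain. Each new pair of one is split by the other, so neither route reaches another entry.

\subsection{Well-formed formulas and cells}

\begin{definition}
The \textit{pattern} of a clause on an entry that it contains is its restriction to that entry. An entry is \textit{simple} if all clauses containing it have the same pattern. A formula is \textit{well-formed} if it has no clause of size at most 1 and no linked tokens, and if every non-simple entry satisfies the following:
\begin{itemize}
\item It is the whole of its island.
\item Any two clauses with different patterns $\pi,\pi'$ on it either are 3-clauses with three opposite signs, or are $(a\vee\pi)$ and $(b\vee\pi')$ where $(a\vee b)$ is the pattern of a simple entry.
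\end{itemize}
\end{definition}

Consider a non-simple entry of a well-formed formula. The third variables of the clauses containing it all lie in one island, which is earlier by (A1). Third literals giving different patterns are either $\ell,\bar\ell$ or $a,b$. No three literals are pairwise of this kind, so there are exactly two patterns. Either they are opposite on both variables, or the entry lies in just two clauses, of the form
\begin{equation}\label{eq:sat}
(a\vee c\vee d),\qquad (b\vee c\vee\bar d).
\end{equation}

\begin{definition}
A \textit{cell} is a formula made of one token $t$ and of 3-clauses, none containing $V(t)$, in which the routes from $t$ reach every variable and split every pair other than $V(t)$. It is \textit{trivial} if it has no 3-clause. Each island with a simple entry in a well-formed formula $\phi$ gives a \textit{cell of $\phi$}: take the pattern of the entry and the clauses inside the island that do not contain the entry.
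\end{definition}

\subsection{The decomposition theorem}

\begin{theorem}\label{thm:dec}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item A safe formula is well-formed and its cells are safe.
\item Let $\phi$ be well-formed with safe cells, and let $\eta$ be a safe formula avoiding $R(\phi)$. Then Satisfier wins on the union of $\phi^\bullet$, of $\eta$ and of the patterns of the simple entries of $\phi$.
\end{enumerate}
In particular, $\phi^\bullet$ is safe if and only if $\phi$ is well-formed with safe cells, and $\phi$ is safe if and only if both $\phi^\bullet$ and its exterior are safe.
\end{theorem}

\begin{proof}[Proof of (i)]
Falsifier can follow a route to any entry, so the cells are safe.

Let $\varepsilon$ be a non-simple entry. Take a shortest route from a token to $\varepsilon$, with pairs $X_0,\ldots,X_k=\varepsilon$. By (O2), every clause whose pattern differs from the last step has a third variable on this route. By minimality, that variable is in $X_{k-1}$. Such a clause can replace the last clause of the route, and the argument can be repeated. So all third variables lie in $X_{k-1}$, and every pattern is the last step of a route.

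If the island were larger than $\varepsilon$, then (A3) and Corollary~\ref{cor:close} would give a chain inside it between the variables of $\varepsilon$. By (O3), its ends would determine every pattern. So the island is $\varepsilon$.

Now take clauses $(\ell\vee\pi)$ and $(\ell'\vee\pi')$ with different patterns. First suppose that $\ell$ and $\ell'$ are on the same variable. Then $\ell'=\bar\ell$ by (O2). If $\pi$ and $\pi'$ shared a literal, the clauses would clash, and Falsifier would win on their three variables by falsifying that literal. So all three signs are opposite.

Next suppose that $\ell$ and $\ell'$ are on different variables. A route from a token that splits $X_{k-1}$ could be extended by one of the two clauses, and the other would violate (O2). So $X_{k-1}$ is an entry by (A3). Let $(a\vee b)$ be any of its patterns. The set $\{\ell,\ell'\}$ is neither $\{a,\bar b\}$ nor $\{\bar a,b\}$, since a forcing move would then create both $\pi$ and $\pi'$. It is not $\{\bar a,\bar b\}$ by (O5). So it is $\{a,b\}$, which also shows that $X_{k-1}$ is simple.
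\end{proof}

We prove (ii) together with the following lemma, by induction on $n=|V(\phi)|$. The lemma for $n$ variables uses (ii) for fewer variables, and (ii) for $n$ variables uses the lemma for at most $n$ variables.

\begin{lemma}\label{lem:open}
If $\phi$ is safe and contains a token $(a\vee b)$, then $\phi[a]$ is safe.
\end{lemma}

\begin{proof}
By (O1) and (O2), $\phi[a]$ has no clause of size at most 1 and no token on $b$. No route from a token of $\phi[a]$ reaches $b$: this would violate (O1) if the token belongs to $\phi$, and (O3) if it comes from a clause containing $\bar a$.

Let $\phi'$ be $\phi[a]$ without the clauses involving $b$. It is safe, as a subformula of $\phi[\bar b,a]$. It has the same routes from tokens as $\phi[a]$, hence the same islands. Suppose that a removed clause has a pattern $\pi$ on some entry, while a clause $C$ of $\phi'$ has a different pattern there.
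\begin{itemize}
\item If the removed clause is $(b\vee\pi)$, then $\phi[\bar b,a]$ violates (O2).
\item If it is $(\bar b\vee\pi)$ and $C\in\phi$, then $\phi[\bar a,b]$ violates (O2).
\item If it is $(\bar b\vee\pi)$ and $(\bar a\vee C)\in\phi$, then $\phi$ violates (O5).
\end{itemize}
So the removed clauses only contain simple entries, with the right pattern. By (i), $\phi[a]$ is well-formed with safe cells. Its exterior is a subformula of $\phi$, so (ii) concludes.
\end{proof}

\begin{proof}[Proof of (ii)]
We first show that Satisfier wins each cell even if Falsifier may pass. Let $\chi$ be a nonempty safe formula obtained from the cell by playing literals. We claim that $\chi[y]$ is safe for some literal $y$ on $V(\chi)$. If $\chi$ has a token, this is Lemma~\ref{lem:open}. Otherwise $\chi$ is a set of 3-clauses of the cell. Follow a route of the cell to its first contact with $V(\chi)$, and let $(y\vee y')$ be the last step, with $y\in V(\chi)$. Then $\chi\cup\{(y\vee y')\}$ is safe, and the lemma applies again. Thus Satisfier can keep the cell safe after each of his moves, without ever needing a variable outside it.

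Divide the board into \textit{regions}: first a board for $\eta$, then the islands in order. We pad each island with a simple entry to an even size. Satisfier answers in the region where Falsifier has just played. If it is exhausted, he plays in the first region that is not. Before each move of Falsifier, only that first region can have an odd number of free variables. Hence he plays an ordinary game on $\eta$, and he only plays without provocation in a region when all earlier ones are exhausted. On $\eta$ and on the cells, he uses his winning strategies. This satisfies the patterns of the simple entries, hence all clauses containing them.

It remains to treat a non-simple entry. If Satisfier moves there first, then the third variables are assigned. The unsatisfied clauses then all have the same pattern, and he satisfies it. If Falsifier moves there first and the patterns are opposite, he can satisfy both.

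In the case \eqref{eq:sat}, he can satisfy both clauses with the remaining variable, unless she plays $\bar c$ while $a$ and $b$ are unassigned. He then plays $a$, which leaves $(b\vee\bar d)$. The literal $\bar a$ does not occur in the cell of $(a\vee b)$, by Corollary~\ref{cor:close}. So he moves $d$ to the region of that cell, and continues his strategy there with $\bar d$ in the role of $a$. This satisfies the cell and $(b\vee\bar d)$, and leaves the number of free variables of that region unchanged.
\end{proof}

\section{Safe cells: structure and computation}\label{sec:main}

\subsection{Main result}

\begin{theorem}\label{thm:main}
$\UQBF_3$ is solvable in polynomial time on boards of odd size. It is also solvable in polynomial time on boards of even size when no two clauses clash.
\end{theorem}

Both classes are closed under playing a round, so winning moves can be computed in polynomial time as well.

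\subsection{The key intermediate result}

\begin{theorem}\label{thm:cell}
One can decide in polynomial time whether a cell is safe.
\end{theorem}

A round of play breaks a cell into smaller cells, but the depth of this recursion is unbounded. We will show that Satisfier can always return, within two rounds, to cells contained in members of a fixed short list.

Until we describe the algorithm, $P$ is a safe cell with token $t=(a\vee b)$. Routes start at $t$ unless stated otherwise.

\subsubsection{Domination}

We adapt the usual notion of dominator in a flow graph.

\begin{definition}
A variable is \textit{pure} if it occurs with only one sign in $P$, and we then identify it with that literal. For $d\in V(P)$, let $D(d)$ be the set of variables $z\notin V(t)\cup\{d\}$ such that every route containing $z$ contains $d$. We say that $d$ \textit{dominates} these variables.
\end{definition}

If $d\notin V(t)$ is pure, then $P[d]$ is a subformula of $P$, and $R(P[d])=V(P)\setminus(D(d)\cup\{d\})$.

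\begin{lemma}\label{lem:dom}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every literal occurring in $P$ belongs to a step of some route. In particular, $a$ and $b$ are pure.
\item If $d'\in D(d)$, then $d\notin D(d')$ and $D(d')\subsetneq D(d)$.
\item Let $d\notin V(t)$ be pure. If a literal $x$ on $D(d)$ has a reply $y\notin D(d)$, then $d$ is also a reply to $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\ell$ belong to a 3-clause $C$, and take a route splitting the other two variables of $C$. If it avoids the variable of $\ell$, extend it by $C$. Otherwise, its step on that variable has the literal $\ell$, by (O2) if it is the last step and by Corollary~\ref{cor:close} if not.

(ii) Two variables outside $V(t)$ cannot dominate each other, because some route splits their pair. The inclusion follows from the definition.

(iii) Let $E$ be the set of clauses of $P$ inside $D(d)$. Then $E[x]\subseteq P[x,y]$ is safe. Apply Theorem~\ref{thm:dec}(ii) to $P[d]$ with $\eta=E[x]$. A clause of $P[d]$ meeting both $D(d)$ and $R(P[d])$ contains a simple entry, so the resulting union contains $P[x,d]$.
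\end{proof}

Two chains that meet cannot always be combined, because two clauses may share two variables. The next two lemmas control this situation.

\begin{lemma}\label{lem:splice}
Let $(A_1,\ldots,A_k)$ be a route whose last pair contains $v$. Let $\gamma$ be a chain that avoids $V(t)$, starts at a variable $r$ outside the route, and meets the route in its last clause only. Let $A_j$ be the last clause of the route that it meets. If $v\notin V(\gamma)$, then $\gamma$ followed by $A_j,\ldots,A_k$ is a chain from $r$ to $v$.
\end{lemma}

\begin{proof}
Otherwise, the last clause of $\gamma$ shares two variables with $A_j$. By the choice of $j$, one of them is the variable $v_j$ from which $A_j$ leaves. The two clauses then form a circuit that violates (O4) for the step $t_{j-1}$.
\end{proof}

\begin{lemma}\label{lem:book}
Let $\rho_0$ be a route with last step $\pi$ and last clause $(o\vee\pi)$. Let $e=(w\vee\pi)$ be a clause such that $w$ is not on $\rho_0$. Let $\rho$ be any route splitting $V(\pi)$, and write $\pi=(r\vee r')$ where $r$ is on $\rho$.
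\begin{enumerate}[label=\textup{(\roman*)}]
\item The literal $o$ is a reply to $\bar r$ if the last step of $\rho$ has the literal $r$, and to $\bar{r}'$ otherwise.
\item The route $\rho$ contains $o$, but does not leave from $o$.
\item Every route containing $w$ contains $o$.
\item No chain from $r$ to $w$ that avoids $o$ and $r'$ begins with a literal of the last step of $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the last clause of $\rho$. If $C$ has the literal $r$, let Falsifier play $\bar r$. The token $(o\vee r')$ is linked to $(w\vee r')$, and to $t$ along $\rho_0$. So the reply is $o$ or $r'$. Moreover $C$ becomes a token linked to $t$, so the reply is on $\rho$. Hence it is $o$, and $\rho$ contains $o$.

If $C$ has the literal $\bar r$, let her play $\bar r'$. The reply is $o$ or $r$, and $r$ would turn $C$ into a token linked to $t$. So it is $o$. If $\rho$ avoided $o$, it would then violate (O1) or (O2) with the token $(w\vee r)$. In both cases, $\rho$ does not leave from $o$, by Corollary~\ref{cor:close} applied to $(o\vee\pi)$. This proves (i) and (ii).

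Let $P'$ be the safe formula given by (i), in which $e$ has become a token $e'$. Suppose that a route avoiding $o$ meets $V(e)$. By (ii), its first contact with $V(e)$ is $\{w\}$ or $V(\pi)$. In the first case, it splits $V(e')$ in $P'$. In the second case, it enters $V(\pi)$ by a clause $(o'\vee\pi)$, which becomes a token linked to $e'$. This proves (iii).

Finally, a chain as in (iv) would violate (O1) in $P'$ if $C$ has the literal $r$, and (O3) otherwise.
\end{proof}

\subsubsection{Gates}

\begin{proposition}\label{prop:gate}
Let $K$ be a cycle of $P$ that has a straight junction and does not contain both $a$ and $b$. Then some pure tip $d$ of $K$ dominates all other variables of $K$, and some route has first contact $\{d\}$ with $V(K)$.
\end{proposition}

This tip is unique by Lemma~\ref{lem:dom}(ii). We call it the \textit{gate} of $K$ in $P$.

\begin{proof}
If $K$ contains $a$ or $b$, then that variable is a tip by (O4), and we are done. So assume that $K$ avoids $V(t)$. A \textit{contact} is the first contact of a route with $V(K)$. It is \textit{directed} if it consists of the tip and one junction of some clause of $K$. We start with two observations.

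\begin{enumerate}[label=(\Alph*)]
\item A contact of size 1 is a tip, by (O4). Let $\{u,s\}$ be a contact and let $N$ be a clause of $K$ containing $u$. By (O3), applied along $K$, the step at this contact has the same literal of $u$ as $N$, except possibly when $u$ is a junction and $s$ is the tip of its other clause.

\item Let Falsifier falsify a straight junction $u$, and let $y$ be a reply. The two tokens created on $K$ are linked, so $y\in V(K)$. Go along $K$ from $u$ in both directions, stopping before the clauses that contain $y$. We obtain at most two routes from new tokens, which we call the \textit{arcs}. They contain all variables of $K$ except $u$, $y$ and the tips of the clauses containing $y$. If $y$ is a junction, then it is straight, as otherwise one of its clauses would become a 1-clause or a token linked to a new token.

Now let $X$ be a contact with $y\notin X$. Then $u\notin X$, as otherwise (A) shows that the clause producing $X$ becomes a token linked to $t$. By (O1), no arc splits the step at $X$. So \textit{either $X$ is a pair of an arc, and is thus directed, or $y$ is a junction and $X$ consists of tips of the two clauses at $y$}.
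\end{enumerate}

\medskip
\noindent\textit{Step 1: if some contact is directed, then some contact has size 1.}

Let $X=\{c,p\}$ be a directed contact, where $p$ is the tip of a clause $e$ of $K$ with junctions $c$ and $w$. Let $N$ be the other clause of $K$ at $c$. By (O2), Lemma~\ref{lem:book} applies, with some $o\notin V(K)$. Item (iv), for the chain $K\setminus\{e\}$, shows the following.
\begin{equation}\label{eq:no}
\text{No route splitting $X$ has in its last step the literal of $c$ found in $N$.}
\end{equation}
Let $\rho$ split $X$, and let $X'\neq X$ be its contact. Suppose that $|X'|=2$.

If $c\in X'$, then (A) contradicts \eqref{eq:no}.

If $p\in X'$, then by (A) and Lemma~\ref{lem:book}(i), $o$ is a reply when Falsifier falsifies the literal of $p$ in $e$. By Lemma~\ref{lem:book}(ii), the last clause of $\rho$ avoids $o$. So that clause and $e$ become tokens, linked along $K$. This is impossible.

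So $X'$ avoids $X$. Orient the chain $K\setminus\{e\}$ from $c$ to $w$. Then $X'$ consists of the tip and the later junction of one clause, since otherwise we could go backwards from $X'$ to $c$ and contradict \eqref{eq:no}. Follow $\rho$ up to $X'$, then go forwards along $K$ to $w$, and call this route $\alpha$. By Lemma~\ref{lem:book}(iii), $o$ occurs on $\rho$ before $X'$.

Read $\rho$ backwards from $X$ until it first meets $\alpha$, and continue along $\alpha$ by Lemma~\ref{lem:splice}. We get a chain to $w$ that starts with the last clause of $\rho$ and avoids the other variable of $X$. It uses no clause of $\alpha$ before the one producing $X'$, so it avoids $o$ by Lemma~\ref{lem:book}(ii). This contradicts Lemma~\ref{lem:book}(iv).

\medskip
\noindent\textit{Step 2: some contact has size 1.}

Otherwise, by Step 1, all contacts are pairs and none is directed. There are at least two, since each pair is split by some route.

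Suppose that some reply $y$ in (B) is the tip of a clause $f$. Then all contacts contain $y$. Take routes ending at different contacts $\{y,s\}$ and $\{y,s'\}$, with last clauses on $\{o,y,s\}$ and $\{o',y,s'\}$. Let Falsifier falsify the literal of $y$ in $f$. By (A), both last clauses become tokens linked to $t$. So the reply is on both routes, hence outside $K$. Both tokens are also linked along $K$ to what remains of $f$, so the reply is on $o$ and on $o'$. Thus $o=o'$, and the two last clauses form a circuit violating (O4) for the step containing $o$.

So all replies in (B) are straight junctions. Let $y$ be one of them, and let $y'$ be a reply when Falsifier falsifies the junction $y$ instead. Write $T_y$ for the pair of tips of the two clauses at $y$. By (B), a contact without $y$ equals $T_y$, and a contact with $y$ contains $y'$. So the contacts are exactly $T_y$ and $\{y,y'\}$. As $y'\notin T_y$, (B) also gives $T_y=T_{y'}$. This is impossible in a circuit of length at least 3.

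\medskip
\noindent\textit{Step 3: conclusion.}

Let $\{d\}$ be a contact, where $d$ is the tip of $f=(d\vee u\vee v)$. Its route extends by $f$, so $u$ and $v$ are straight by (O3). A reply to $\bar u$ is in $K$ and breaks the link between $t$ and $(d\vee v)$, so it is $d$ or $v$. Likewise, a reply to $\bar v$ is $d$ or $u$.

Take a route splitting $\{u,v\}$, say at $u$. If its last step has the literal $u$, then $v$ is not a reply to $\bar u$, by (O1). If it has $\bar u$, then $u$ is not a reply to $\bar v$. So, up to exchanging $u$ and $v$, we may assume that $d$ is a reply to $\bar u$.

Let $X$ be a contact without $d$. By (B) for $u$, it avoids $u$ and consists of the tip of a clause of $K\setminus\{f\}$ and its junction on the side of $v$. By (B) for $v$, it consists of tips only, or of the tip of a clause and its junction on the side of $u$. This is absurd. So all contacts contain $d$, which therefore dominates the rest of $K$.

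Finally, if $\bar d$ occurred in $P$, then some route would have it in its last step. That step avoids $u$ by (O2). In $P[\bar u,d]$, the last clause of this route would be a token linked to $t$. So $d$ is pure.
\end{proof}

A gate also dominates whatever is attached to the other tips of its cycle.

\begin{proposition}\label{prop:behind}
Let $K$ be a cycle with gate $d\notin V(t)$. Let $\gamma$ be a chain, possibly of length 0, that ends at a tip $p\neq d$ of $K$ and has no other variable in $K$. Then all variables of $\gamma$ are in $D(d)$.
\end{proposition}

\begin{proof}
Otherwise, let $e$ be the last clause of $\gamma$ that meets $R(P[d])$. By (A2), $e=(w\vee\pi)$, where $V(\pi)$ is an entry of $P[d]$ and $w\in D(d)$. Take a route of $P[d]$ ending at this entry, with last clause $(o\vee\pi)$. Lemma~\ref{lem:book} applies. Let $\rho$ split $V(\pi)$ in $P$. It contains $o$, and it contains $d$ by (A4).

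Let $S$ be the union of $K$ and of the part of $\gamma$ after $e$, so that $V(S)\subseteq D(d)\cup\{d\}$. Consider a route, from any pair, whose last pair is $\{d,q\}$ and whose earlier pairs avoid $D(d)$. It can be extended inside $S$ to reach $w$: continue from $d$ if $q\notin V(S)$, and otherwise from $q$, avoiding the clause of $K$ at $d$.

If $d$ occurs on $\rho$ in an earlier pair than $o$, then stop $\rho$ at $d$ and extend it in this way. This contradicts Lemma~\ref{lem:book}(iii).

Otherwise, read $\rho$ backwards as a route from $V(\pi)$, and stop as soon as it reaches $d$. It avoids $o$, because $\rho$ does not leave from $o$. By (A4), its pairs before the last one are in $R(P[d])$. Extending it to $w$ contradicts Lemma~\ref{lem:book}(iv).
\end{proof}

\subsubsection{Regular cells}

\begin{definition}
Let $C=(w\vee h)$ be a 3-clause of $P$, where $w$ is pure and dominates $V(h)$. Let $F(C,w)$ consist of the token $h$ and the clauses of $P$ inside $D(w)$. If this formula is well-formed, we write $B(C,w)$ for its cell with token $h$.
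\end{definition}

These cells form the list announced above.

\begin{definition}
An \textit{inner cell} of $P$ is a nontrivial safe cell $Q$ whose 3-clauses belong to $P$, given with a clause $C=(w\vee h)$ of $P$, where $h$ is the token of $Q$. We require that $w\notin V(Q)$ and that $V(Q)\cup\{w\}$ does not contain both $a$ and $b$. We call $C$ the \textit{top clause} and $w$ the \textit{root}. A \textit{loop} of $Q$ is a cycle formed by $C$ and a chain of $Q$ between the two variables of $h$. The inner cell is \textit{regular} if $w$ is the gate of one of its loops.
\end{definition}

Loops exist by Corollary~\ref{cor:close}. The variables of $h$ are straight junctions of each loop by (O3), so each loop has a gate.

\begin{lemma}\label{lem:reg}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every formula $F(C,w)$ is safe, so $B(C,w)$ is defined and safe.
\item A regular inner cell with top clause $C$ and root $w$ is a subformula of $B(C,w)$.
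\item A regular inner cell of $B(C,w)$ is also a regular inner cell of $P$, and its root is in $D(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A reply $y$ to $\bar w$ is in $V(t)$ if $w\in V(t)$. Otherwise, by (O1), it is on every route that contains $w$. In both cases $y\notin D(w)$, so $F(C,w)\subseteq P[\bar w,y]$.

(ii) Let $Q$ be the cell and let $h$ be its token. If $w\in V(t)$, then $V(Q)\subseteq D(w)$ by definition. Otherwise, $V(h)$ avoids $R(P[w])$. If $Q$ met $R(P[w])$, then by (A4) it would contain an entry of $P[w]$ that no route from $h$ splits. This is impossible in a cell. So $Q\subseteq F(C,w)$. For the same reason, $Q$ meets only one island of $F(C,w)$.

(iii) Let $K$ be a loop whose gate in $B(C,w)$ is the root $w'$. Take a route of $B(C,w)$ with first contact $\{w'\}$ with $V(K)$. Preceded by $C$, it is a chain from $w$ to $w'$. The gate $d$ of $K$ in $P$ lies in $D(w)$. If $d\neq w'$, then Proposition~\ref{prop:behind} gives $w\in D(d)$, against Lemma~\ref{lem:dom}(ii).
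\end{proof}

\subsubsection{Choosing the replies}

For a cell $B$ with token $h$, write $B\langle x,y\rangle=B[x,y]\setminus\{h\}$. If $y$ is a reply to $x$ and $h\in B[x,y]$, then $R(B\langle x,y\rangle)$ avoids $V(h)$. Indeed, no 3-clause contains $V(h)$, so a route reaching it would violate (O1).

\begin{proposition}\label{prop:first}
Every literal $x$ on $V(P)$ has a reply $y$ such that each nontrivial cell $Q$ of $P\langle x,y\rangle$, with a suitable top clause, is an inner cell that is either regular or \emph{exceptional}. The latter means that, up to exchanging $a$ and $b$:
\begin{itemize}
\item $a\in V(Q)$, and $a$ is the gate of every loop of $Q$;
\item no pure variable outside $V(t)$ dominates $x$;
\item the top clause ends a chain from $x$ that meets $V(Q)$ only in the variables of the token of $Q$.
\end{itemize}
\end{proposition}

\begin{proof}
If $\bar x$ does not occur in $P$, then an unused variable is a reply and there are no cells. So assume that it occurs. If some pure variable dominating $x$ is a reply, choose such a reply $y$ with $D(y)$ minimal. Otherwise choose any reply.

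Let $Q$ be a nontrivial cell of $P\langle x,y\rangle$. Take a route of $P[x,y]$ from a token to the entry of $Q$, starting at $t$ if possible. Restoring the falsified literal of its initial token if that token is new, we get a chain of $P$. It starts at a variable $s$ which is in $V(t)$ or is one of $x,y$. Its last clause is our top clause, and we write $w$ for the root. If $t\in P[x,y]$ then $Q$ avoids $V(t)$, and otherwise one of the pure literals $a,b$ has been played. So $Q$ is an inner cell.

Suppose that $Q$ is not regular, and let $d\in V(Q)$ be the gate of a loop $K$. We show that $d\in V(t)$. Assume the contrary. By Proposition~\ref{prop:behind}, the chain from $s$ to $w$ lies in $D(d)$. In particular $s\notin V(t)$. Hence $s$ is one of $x,y$, we have $x\notin V(t)$, and no route from $t$ reaches $d$ in $P[x,y]$.

We claim that $y\notin D(d)$. Suppose that $y\in D(d)$. Then $P$ has a route whose last pair contains $d$ and which avoids $x$ and $y$, except that its last pair may be $\{d,s\}$:
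\begin{itemize}
\item If $s=x$, take a route splitting $\{d,y\}$.
\item If $s=y$, take a route whose last step has the literal $\bar x$. It contains the reply $y$ by (O1), so it contains $d$ no later than $y$. Stop it at $d$.
\end{itemize}
This route does not survive in $P[x,y]$, so its last pair is $\{d,s\}$. Continue our chain from $s$ along $K$ to $d$. It lies in $D(d)\cup\{d\}$ and begins with the falsified literal of $s$. By (O3), the last step of the route has that literal. So its last clause becomes a token linked to $t$ in $P[x,y]$, which is impossible. The claim is proved.

It follows that $s=x\in D(d)$, and $d$ is a reply by Lemma~\ref{lem:dom}(iii). So $y$ was chosen among the pure variables dominating $x$. We have $d\in D(y)$, since a route to $d$ avoiding $y$ would also avoid $x$. This contradicts the minimality of $D(y)$.

Hence $d\in V(t)$, say $d=a$, and this is the gate of every loop. As $a\in V(Q)$, the token $t$ has been satisfied by $y=b$. A pure variable outside $V(t)$ dominating $x$ would be a reply by Lemma~\ref{lem:dom}(iii), again contradicting the choice of $y$.
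\end{proof}

An exceptional cell never leads to a second one.

\begin{proposition}\label{prop:second}
Let $L$ be an exceptional cell as above. Every literal $x'$ on $V(L)$ has a reply $y'$ in $L$ such that all nontrivial cells of $L\langle x',y'\rangle$ are regular inner cells of $P$.
\end{proposition}

\begin{proof}
Let $(a'\vee b')$ be the token of $L$. Every chain of $L$ from $b'$ to $a'$ has $a$ as a tip. We use the following fact.
\begin{equation}\label{eq:same}
\parbox{0.85\textwidth}{If two cycles of $P$ avoid $b$, have $a$ as a tip and share another variable, then they have the same clause at $a$.}
\end{equation}
Indeed, in $P[\bar a,b]$ these clauses become tokens, and by (A5) each cycle lies in the island of its token. The islands meet, so the tokens are on the same entry, and they are equal by (O2).

Choose $y'$ by applying Proposition~\ref{prop:first} to $L$. Let $Q$ be a nontrivial cell of $L\langle x',y'\rangle$, with root $w$. It is an inner cell of $L$, hence of $P$. It has a loop $K$ whose gate in $L$ is $w$, $a'$ or $b'$.

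We first show that $K$ avoids $a'$ and $b'$. Suppose that it contains $a'$. Then it avoids $b'$, and $a'$ is the tip of a clause $f$. By Corollary~\ref{cor:close}, $L$ has a chain $\gamma$ from $b'$ to $a'$ whose last clause is $f$. Let $e$ be the clause of $\gamma$ with tip $a$.
\begin{itemize}
\item Suppose that $a\notin V(K)$. The gate of $K$ in $P$ is then outside $V(t)$, so it does not dominate $x$. By Proposition~\ref{prop:behind}, applied to the chain from $x$ to $a'$, this gate is $a'$. However, the route that starts with $e$ and follows $\gamma$ towards $f$ reaches $K$ without containing $a'$. This is a contradiction.

\item Suppose that $a\in V(K)$. By \eqref{eq:same}, $e$ is a clause of $K$ with tip $a$, so $e\neq f$. Stop $\gamma$ at its first clause meeting $V(K)$. This happens before $e$, so the resulting chain $\gamma'$ avoids $a$ and $V(f)$. It therefore meets a clause of $K$ other than $e$ and $f$. Consider the route that starts with $e$, goes along $K$ through that clause, and stops just before $f$. Continue $\gamma'$ along this route by Lemma~\ref{lem:splice}, and append $f$. We get a chain of $L$ from $b'$ to $a'$ avoiding $a$, which is again a contradiction.
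\end{itemize}

So $w\notin\{a',b'\}$ is the gate of $K$ in $L$. Some route of $L$ has first contact $\{w\}$ with $V(K)$, and it extends the chain from $x$ to a chain from $x$ to $w$. By Proposition~\ref{prop:behind}, the gate of $K$ in $P$ is $w$ or $a$.

Suppose that it is $a\neq w$. Then $w$ dominates $a$ in $L$. Take a chain of $L$ from $b'$ to $a'$, and let $e$ be its clause at $a$. The two routes that follow it from its two ends up to $e$ both contain $w$, so $w\in V(e)$. By \eqref{eq:same}, $e$ is a clause of $K$. It would have two tips $a$ and $w$, which is absurd. So $Q$ is regular in $P$.
\end{proof}

\subsubsection{Formal algorithm}

We no longer assume that $P$ is safe. The definitions of $D(w)$ and $B(C,w)$ still make sense.

\begin{definition}
Let $\G$ be a set of safe formulas. A cell $B$ with token $h$ is \textit{certified by $\G$} if both variables of $h$ are pure in $B$ and if, for every literal $x$ on $V(B)$, there is a literal $y$ on another (possibly unused) variable such that:
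\begin{itemize}
\item $B\langle x,y\rangle$ is well-formed;
\item each of its nontrivial cells is a subformula of a member of $\G$;
\item if $h\in B[x,y]$, then $R(B\langle x,y\rangle)$ avoids $V(h)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:cert}
A certified cell is safe.
\end{lemma}

\begin{proof}
Otherwise, let $\psi$ be a minimal unsafe subformula of $B$. Let $x$ be a literal on $V(\psi)$, take $y$ as in the definition, and let $\chi=B\langle x,y\rangle$. The clauses of $\psi[x,y]$ outside $\chi^\bullet$ avoid $R(\chi)$ and form a proper subformula of $\psi$, which is safe. By Theorem~\ref{thm:dec}(ii), $\psi[x,y]$ is safe.

So $\psi$ satisfies condition (a) of Lemma~\ref{lem:rec}, and fails condition (b). Playing a pure literal of $\psi$ would leave a proper subformula, so $\psi$ avoids both variables of $h=(a\vee b)$. Some route from $h$ reaches $V(\psi)$, say leaving from $a$. For $x=\bar a$ we must have $y=b$. Then $\psi\subseteq\chi=B\langle\bar a,b\rangle$, and $\psi$ meets $R(\chi)$. So $\psi\setminus\chi^\bullet$ is a proper subformula of $\psi$, and Theorem~\ref{thm:dec}(ii) shows that $\psi$ is safe. This is a contradiction.
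\end{proof}

\begin{algorithm}[H]
\caption{\textsc{Solve\_Cell}$(P)$}
\begin{algorithmic}[1]
\State $\mathcal{B}\gets\{P\}\cup\{B(C,w): B(C,w)\text{ is defined}\}$
\State $\mathcal{F}\gets\mathcal{B}$, together with the cells of all well-formed $B\langle x,y\rangle$ with $B\in\mathcal{B}$
\State $\G\gets\varnothing$
\While{some $B\in\mathcal{F}\setminus\G$ is certified by $\G$}
\State $\G\gets\G\cup\{B\}$
\EndWhile
\State \Return YES if and only if $P\in\G$
\end{algorithmic}
\end{algorithm}

By Lemma~\ref{lem:cert}, all members of $\G$ are safe, so the answer YES is always correct.

Conversely, suppose that $P$ is safe. Then all members of $\mathcal{B}$ are safe. We show that $B=B(C,w)$ ends up in $\G$, by induction on $|D(w)|$. By Lemma~\ref{lem:reg}, every regular inner cell of $B$ is a subformula of some $B(C',w')$ with $D(w')\subsetneq D(w)$, hence of a member of the final set $\G$. Apply Proposition~\ref{prop:first} to $B$. The exceptional cells that arise belong to $\mathcal{F}$ and are certified by Proposition~\ref{prop:second}, so they end up in $\G$. Then $B$ is certified as well. Once all the $B(C,w)$ are in $\G$, the same argument applies to $P$.

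\subsubsection{Time complexity}

Let $P$ have $n$ variables and $m$ clauses. Then $|\mathcal{B}|\leq 3m+1$ and $|\mathcal{F}|=O(mn^3)$. For $w\notin V(t)$, the set $D(w)$ is found by applying Theorem~\ref{thm:arch} after deleting the clauses on $w$. The loop makes at most $|\mathcal{F}|^2$ certification tests. Each consists of $O(n^2)$ applications of Theorem~\ref{thm:arch} and polynomially many inclusion tests. This completes the proof of Theorem~\ref{thm:cell}.

\subsection{Proof of the main result}

By Theorems~\ref{thm:dec} and~\ref{thm:cell}, we can decide in polynomial time whether $\chi^\bullet$ is safe, for any formula $\chi$. It remains to decide the exterior. So let $\phi$ consist of 3-clauses, and let $\phi|_Z$ be the set of its clauses inside $Z$.

\begin{definition}
A set $Z\subseteq V(\phi)$ is \textit{stuck} if $(\phi|_Z[y])^\bullet$ is unsafe for every literal $y$ on $Z$.
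\end{definition}

\begin{proposition}\label{prop:char}
The formula $\phi$ is safe if and only if both of the following hold:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every literal $x$ on $V(\phi)$, there is a literal $y$ on another (possibly unused) variable such that $\phi[x,y]^\bullet$ is safe.
\item No nonempty stuck set has the wrong parity.
\end{enumerate}
\end{proposition}

\begin{proof}
A stuck set $Z$ equals $V(\phi|_Z)$, since a variable occurring in no clause creates no token. So both conditions are necessary by Lemma~\ref{lem:rec}.

Conversely, assume (1), and let $\psi$ be a minimal unsafe subformula of $\phi$. For $x$ on $V(\psi)$ and $y$ as in (1), the formula $\psi[x,y]^\bullet$ is safe, and the exterior of $\psi[x,y]$ is a proper subformula of $\psi$. So $y$ is a reply in $\psi$, by Theorem~\ref{thm:dec}. By Lemma~\ref{lem:rec}, $V(\psi)$ has the wrong parity and $\psi[y]$ is unsafe for all $y$ on $V(\psi)$. The exterior of $\psi[y]$ is a proper subformula of $\psi$, so $\psi[y]^\bullet$ is unsafe. Hence $V(\psi)$ is stuck, and (2) fails.
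\end{proof}

There may be exponentially many stuck sets, but they are closed under union. The largest stuck subset of a set $Y$ can be computed greedily: as long as $(\phi|_Y[y])^\bullet$ is safe for some literal $y$ on $Y$, remove its variable, which belongs to no stuck subset of $Y$. Let $M$ be the largest stuck set, and for $u\in M$ let $M_u$ be the largest one avoiding $u$. The next lemma is in the spirit of the algorithms for Horn formulas with a modular constraint \cite{BGG19}.

\begin{lemma}\label{lem:parity}
If some nonempty stuck set has the wrong parity, then so does a nonempty set among $M$ and the $M_u$.
\end{lemma}

\begin{proof}
Suppose that all nonempty sets among $M$ and the $M_u$ have the right parity, and let $Z$ be a nonempty stuck set. Say that $u,v\in M$ are equivalent if $M_u=M_v$. We have
\[ M\setminus M_u=\{v\in M: M_u\subseteq M_v\}. \]
So this set is the union of the class of $u$ and of the classes of the $v$ with $M_v\supsetneq M_u$. For $u\in M\setminus Z$, we have $Z\subseteq M_u$, so $M\setminus M_u$ is a subset of $M\setminus Z$ of even size. By decreasing induction on $|M_u|$, the class of each $u\in M\setminus Z$ has even size. These classes partition $M\setminus Z$, so $Z$ has the same parity as $M$.
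\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\chi$ be the input formula and let $\phi$ be its exterior. By Theorem~\ref{thm:dec}, it suffices to test $\chi^\bullet$ and $\phi$. Theorem~\ref{thm:cell} handles $\chi^\bullet$. For $\phi$, we use Proposition~\ref{prop:char}: we check (1) by trying all $x$ and $y$, and (2) by computing $M$ and the $M_u$. All of this takes polynomial time.
\end{proof}

\section{Consequences}\label{sec:cons}

\subsection{A dichotomy, and the Maker-Breaker game}

Regard the edges of a hypergraph as clauses without negations. Falsifier then plays as Maker and Satisfier as Breaker. An extra move never hurts either of them, so the parity of the board is irrelevant. Theorem~\ref{thm:main} therefore contains the theorem of \cite{GGS22} that Maker-Breaker games of rank 3 are tractable. On the other hand, Galliot \cite{Gal25} has shown that deciding the winner of the Maker-Breaker game on 4-uniform hypergraphs is PSPACE-complete. We obtain a complete classification by clause size.

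\begin{corollary}
When Falsifier moves last, $\UQBF_k$ is solvable in polynomial time for $k\leq3$ and is PSPACE-complete for $k\geq4$. The same holds for formulas without clashing clauses, whoever moves last.
\end{corollary}

For instance, the game is tractable on all 3-CNF formulas in which two clauses share at most one variable. This extends Kutz's result \cite{Kut05} to arbitrary signs.

\subsection{The structural conjecture of Rahman and Watson}

As stated in \cite[Conjecture 1.1]{GGS22}, the conjecture of \cite{RW20} also asserts that there is an integer $r$ with the following property. Falsifier wins if and only if she can ensure that, after at most $r$ full rounds, the formula contains one of three obstacles:
\begin{itemize}
\item a clause of size at most 1;
\item two tokens on the same pair of variables (opposite tokens being excluded on even boards);
\item a manriki, that is, two linked tokens.
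\end{itemize}
Condition (2) of Proposition~\ref{prop:char} detects wins that this list misses.

\begin{theorem}
For every $r$, there is a 3-CNF formula with an odd number of variables on which Falsifier wins, although Satisfier can prevent all three obstacles during the first $r$ rounds.
\end{theorem}

\begin{proof}
Let $\tau$ consist of the clauses $(z_{i-1}\vee z_i\vee p_i)$ and $(\bar z_{i-1}\vee\bar z_i\vee\bar p_i)$ for $i\in\mathbb{Z}/3\mathbb{Z}$. Add $2r+1$ pairwise disjoint positive 3-clauses on new variables. There are $6r+9$ variables in all.

Playing a literal on $z_i$ in $\tau$ creates two linked tokens. Playing one on $p_i$ creates a token on $\{z_{i-1},z_i\}$ that violates (O3), since the other clauses are available with both signs. As $\tau$ has six variables, it is unsafe in the odd setting by Lemma~\ref{lem:rec}. So Falsifier wins.

Let Satisfier answer a move on $z_i$ or $p_i$ by giving the opposite value to the other one. After a move in an added clause, he satisfies that clause, or an untouched added clause if it is already satisfied. He can do so for $r$ rounds. After each round, every added clause is untouched or satisfied. His pairing wins what remains of $\tau$ on an even board, so this remainder has no clause of size at most 1 and no linked tokens, both of which win for Falsifier on any board. Two tokens on the same pair would come from two opposite clauses of $\tau$, but shortening one of these satisfies the other.
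\end{proof}

\section*{Conclusion and perspectives}

We have shown that the unordered 3-CNF game is tractable when Falsifier moves last, although it is not governed by the three obstacles of \cite{RW20}. The islands of a linear connected component act as independent subgames, and a parity test accounts for zugzwang. We have made no attempt to reduce the degree of the running time.

The case left open is the one where Satisfier moves last and some clauses clash. There, two opposite tokens are harmless to him, so (O2) and (O4) can fail, and a route may cross two clashing clauses in a way that Lemma~\ref{lem:splice} excludes. Both the decomposition and the notion of gate would have to be adapted. Our counterexample needs an odd board, so the structural conjecture may still hold on even boards.

It would also be interesting to describe the stuck sets. In particular, can a formula in which every first move has a reply contain a stuck set of odd size?

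\begin{thebibliography}{GGS23}

\bibitem[Bah22]{Bah22} L. Bahack. Solving the general case of rank-3 Maker-Breaker games in polynomial time. arXiv:2209.11202, 2022.

\bibitem[BGG19]{BGG19} J. Brakensiek, S. Gopi and V. Guruswami. CSPs with global modular constraints: algorithms and hardness via polynomial representations. In \textit{Proceedings of STOC}, 2019.

\bibitem[Gal25]{Gal25} F. Galliot. 4-uniform Maker-Breaker and Maker-Maker games are PSPACE-complete. arXiv:2509.13819, 2025.

\bibitem[GGS22]{GGS22} F. Galliot, S. Gravier and I. Sivignon. Maker-Breaker is solved in polynomial time on hypergraphs of rank 3. arXiv:2209.12819, 2022.

\bibitem[GGS23]{GGS23} F. Galliot, S. Gravier and I. Sivignon. $(k-2)$-linear connected components in hypergraphs of rank $k$. arXiv:2307.06752, 2023.

\bibitem[Koe25]{Koe25} F. O. Koepke. Solving Maker-Breaker games on 5-uniform hypergraphs is PSPACE-complete. arXiv:2502.20271, 2025.

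\bibitem[Kut05]{Kut05} M. Kutz. Weak positional games on hypergraphs of rank three. In \textit{Proceedings of EuroComb}, 2005.

\bibitem[RW18]{RW18} M. L. Rahman and T. Watson. Complexity of unordered CNF games. In \textit{Proceedings of ISAAC}, LIPIcs 123, 9:1--9:12, 2018.

\bibitem[RW20]{RW20} M. L. Rahman and T. Watson. Tractable unordered 3-CNF games. In \textit{Proceedings of LATIN}, 2020. Also ECCC TR19-160.

\bibitem[RW21]{RW21} M. L. Rahman and T. Watson. 6-uniform Maker-Breaker game is PSPACE-complete. In \textit{Proceedings of STACS}, 2021.

\bibitem[Sch78]{Sch78} T. J. Schaefer. On the complexity of some two-person perfect-information games. \textit{Journal of Computer and System Sciences}, 16(2):185--225, 1978.

\end{thebibliography}

\end{document}
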